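# Unisolvent Kernels and Strict Positive Definiteness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K$ be a continuous real symmetric kernel on a connected manifold of dimension at least 2, or a continuous Hermitian kernel on one of dimension at least 3. We determine when the interpolation matrix
$$\big(K(x_r,x_s)\big)_{r,s=1}^n$$
is nonsingular for all distinct $x_1,\dots,x_n$ and all $n\ge2$. This happens if and only if one of $\pm K$ is either strictly positive definite or of the form $w(x)\overline{w(y)}L(x,y)$, where $w$ has no zeros, $L(x,x)\ge0$, and $L$ is strictly conditionally negative definite. We prove corresponding results for each fixed $n$, and for interpolation with a polynomial part. Both bounds on the dimension are sharp. As applications we list all continuous radial functions on $\mathbb R^d$ and zonal functions on $S^d$, $d\ge2$, and all continuous Hermitian functions of the inner product on $\mathbb C^d$, $d\ge3$, for which interpolation is always uniquely solvable. In particular, Micchelli's sufficient conditions for radial basis function interpolation in all dimensions are necessary.

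## §1. Introduction

Let $\mathbb F$ be $\mathbb R$ or $\mathbb C$, and let $K:X\times X\to\mathbb F$ satisfy $K(y,x)=\overline{K(x,y)}$. Arbitrary data at distinct points $x_1,\dots,x_n$ can be interpolated by a unique combination $\sum_s c_sK(\cdot,x_s)$ exactly when the matrix
$$\big(K(x_r,x_s)\big)_{r,s=1}^n\tag{1.1}$$
is nonsingular. We call $K$ *$n$-unisolvent* if this is so for any $n$ distinct points, and *unisolvent* if it is $n$-unisolvent for every $n\ge2$. The value $n=1$ is left out so as not to exclude kernels such as $|x-y|$.

Two sufficient conditions for unisolvence are in general use. Both concern the sum
$$\sum_{r,s=1}^n\overline{c_r}\,K(x_r,x_s)\,c_s,\tag{1.2}$$
where the points are distinct and the $c_r$ are not all zero. The first is that $K$ be *strictly positive definite*, that is, that (1.2) always be positive.

For the second, call $K$ *strictly conditionally negative definite* if (1.2) is negative whenever $\sum c_r=0$. If in addition $K(x,x)\ge0$, then (1.1) has at least $n-1$ negative eigenvalues and a nonnegative trace. For $n\ge2$ its remaining eigenvalue is therefore positive. In this way Micchelli [14] proved the unisolvence of the multiquadric $(1+|x-y|^2)^{1/2}$. The case of $|x-y|^\alpha$, $0<\alpha<2$, goes back to Schoenberg [20]. The signs of the eigenvalues are the same for any kernel
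$$K(x,y)=w(x)\overline{w(y)}\,L(x,y),\tag{1.3}$$
where $w$ is continuous and has no zeros, $L$ is strictly conditionally negative definite, and $L(x,x)\ge0$. We call such a kernel *strictly hyperbolic*. The name refers to the relation between kernels with one positive square and hyperbolic space, for which see Monod, Py [16].

Much is known about which kernels satisfy these conditions. Radial kernels $f(|x-y|)$ were treated by Schoenberg [21], von Neumann, Schoenberg [17], Micchelli [14], Guo, Hu, Sun [9] and Sun [24]. Kernels $g(\langle x,y\rangle)$ on spheres were treated by Schoenberg [23] and Chen, Menegatto, Sun [4]. For kernels $f(\langle x,y\rangle)$ on an inner product space see Lu, Sun [11] and Pinkus [18] in the real case, and Pinkus [19] in the complex case.

These results decide unisolvence among kernels that are assumed to be definite or conditionally definite. They leave open the underlying question of which kernels are unisolvent. Even for radial functions this is recorded as an unsolved problem in Fasshauer [8, Chap. 3], and we know of no later solution. In this paper we answer the question for continuous kernels, with no assumption of positivity, smoothness or invariance.

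In Section 2 we show that, up to sign, the strictly positive definite and the strictly hyperbolic kernels are the only unisolvent ones. This holds in dimension at least 2 when $\mathbb F=\mathbb R$, and at least 3 when $\mathbb F=\mathbb C$. In fact $n$-unisolvence for a single $n$ forces all eigenvalues of (1.1), with at most one exception, to have the same sign. If a polynomial part is added to the interpolant, then only the strictly conditionally definite kernels remain. In lower dimensions every pattern of signs occurs.

The ancestor of our proof is the argument of Mairhuber [13] and Curtis [6], who excluded multivariate Haar systems by continuously interchanging two points. Such an interchange leaves the determinant of (1.1) unchanged, and so gives nothing here. We instead move three nearby points, and apply a theorem of Borsuk–Ulam type to a block of the inverse of (1.1).

In Section 3 we derive explicit lists of the unisolvent radial, zonal and inner product kernels. For example, $F(|x-y|^2)$ is unisolvent on every $\mathbb R^d$ if and only if, up to sign, either $F$ is completely monotone and not constant, or $F(0)\ge0$ and $F'$ is completely monotone and not constant. The conditions of [18] and [19] turn out to be, up to sign, necessary and sufficient for unisolvence itself. We also show that for the $\ell_p$ norm on $\mathbb R^3$, $p>2$, there is no continuous unisolvent radial function at all.

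## §2. Unisolvent Kernels

Put $d_{\mathbb R}=2$ and $d_{\mathbb C}=3$. Throughout, $X$ is a nonempty Hausdorff space with two properties:

- the complement of every finite set is path connected;
- every nonempty open set contains a homeomorphic copy of $\mathbb R^{d_{\mathbb F}}$.

Connected manifolds and normed spaces of real dimension at least $d_{\mathbb F}$ are examples. The kernel $K:X\times X\to\mathbb F$ is continuous and satisfies $K(y,x)=\overline{K(x,y)}$. For $S=\{x_1,\dots,x_n\}$ we denote the matrix (1.1) by $K_S$. Our main results are the next three theorems.

**Theorem 2.1.** *Let $n\ge3$. Then $K$ is $n$-unisolvent if and only if, after replacing $K$ by $-K$ if necessary, one of the following holds.*

*(a) All eigenvalues of $K_S$ are positive whenever $1\le|S|\le n$.*

*(b) $K(x,x)\ge0$ for all $x$, and $K_S$ has one positive and $|S|-1$ negative eigenvalues whenever $2\le|S|\le n$.*

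In particular, if one matrix $K_S$ with $|S|\ge2$ is singular, then there are singular matrices of every larger order.

**Theorem 2.2.** *The following are equivalent.*

*(i) $K$ is $n$-unisolvent for infinitely many $n$.*

*(ii) $K$ is unisolvent.*

*(iii) One of $\pm K$ is strictly positive definite or strictly hyperbolic.*

For the third theorem, let $P$ be a space of continuous functions $X\to\mathbb F$ with basis $p_1,\dots,p_m$. A finite set $S=\{x_1,\dots,x_n\}$ is *admissible* if no nonzero member of $P$ vanishes on it. Let $P_S$ be the $n\times m$ matrix $(p_j(x_r))$, and let $V_S=\ker P_S^*$. Interpolation on $S$ by functions
$$\sum_{s=1}^n c_sK(\cdot,x_s)+p,\qquad c\in V_S,\quad p\in P,$$
is uniquely solvable exactly when
$$A(S)=\begin{pmatrix}K_S&P_S\\P_S^*&0\end{pmatrix}\tag{2.1}$$
is nonsingular.

**Theorem 2.3.** *Let $n>m\ge1$. Then $A(S)$ is nonsingular for every admissible $S$ with $n$ points if and only if, after replacing $K$ by $-K$ if necessary, $c^*K_Sc>0$ for all such $S$ and all nonzero $c\in V_S$.*

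The three theorems will be proved together. We therefore allow $m=0$, in which case every finite set is admissible and $A(S)=K_S$. Set
$$D(S)=\det A(S).$$
This real number does not depend on the ordering of $S$, and it vanishes if $S$ is not admissible. If $S$ is admissible, then an orthonormal basis adapted to $V_S^\perp\oplus V_S$ gives
$$D(S)=(-1)^m\det(P_S^*P_S)\,\det(K_S|V_S),\tag{2.2}$$
where $K_S|V_S$ is the compression of $K_S$ to $V_S$. Empty determinants equal 1. We say that $(U_n)$ holds if $D(S)\ne0$ for every admissible $S$ with $n$ points.

**Lemma 2.4.** *If $n\ge m$ and $(U_n)$ holds, then $D(S)$ has the same sign $\sigma_n$ for all admissible $S$ with $n$ points.*

**Proof.** For $n=m$ this follows from (2.2), so let $n>m$. Suppose that $x\in S$ and that $S\setminus\{x\}$ is admissible. We can move $x$ to any point outside $S$ along a path avoiding $S\setminus\{x\}$. The set stays admissible, so the sign of $D$ does not change. It suffices to join any two admissible sets of $n$ points by such moves.

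A set is admissible exactly when its point evaluations span the dual of $P$. Fix a set $Z_0$ of $m$ points whose evaluations form a basis of that dual. Suppose $z\in Z_0\setminus S$. Extend $S\cap Z_0$ to an admissible subset $Z$ of $S$ with $m$ points, and move a point of $S\setminus Z$ to $z$. This increases $|S\cap Z_0|$. After finitely many moves we thus have $S\supseteq Z_0$. Any two sets containing $Z_0$ are joined by moving their other points one at a time. ∎

We now turn to the topological part of the proof. Let $Y_d$ be the space of ordered triples of distinct points of $\mathbb R^d$, and let
$$W_{\mathbb F}=\{v\in\mathbb F^3:\ v_1+v_2+v_3=0\}.$$
The symmetric group $\mathfrak S_3$ acts on both by permuting coordinates. The following is the case of three points of Blagojević, Ziegler [3, Theorem 1.2]. For a prime number of points the result goes back to Cohen, Lusk [5].

**Theorem 2.5.** ([3], [5]) *For $d\ge2$, every continuous $\mathfrak S_3$-equivariant map from $Y_d$ to the direct sum of $d-1$ copies of $W_{\mathbb R}$ has a zero.*

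**Proposition 2.6.** *Let $d=d_{\mathbb F}$. Let $C(\mathbf x)$ be a self-adjoint operator on $W_{\mathbb F}$ that depends continuously on $\mathbf x\in Y_d$ and satisfies*
$$C(\pi\mathbf x)=\pi C(\mathbf x)\pi^{-1},\qquad\pi\in\mathfrak S_3.$$
*Then the two eigenvalues of $C(\mathbf x)$ coincide for some $\mathbf x$.*

**Proof.** *Case 1.* $\mathbb F=\mathbb R$. Let $u_1,u_2,u_3$ be the orthogonal projections of the standard basis vectors onto $W_{\mathbb R}$. Project the vector $(\langle C(\mathbf x)u_r,u_r\rangle)_{r=1}^3$ onto $W_{\mathbb R}$. This defines an equivariant map $Y_2\to W_{\mathbb R}$, which has a zero by Theorem 2.5. At that point the quadratic form of $C(\mathbf x)$ agrees with a multiple of $|v|^2$ on three different lines through the origin of a plane. Hence $C(\mathbf x)$ is a multiple of the identity.

*Case 2.* $\mathbb F=\mathbb C$. Suppose that the eigenvalues never coincide. The group acts freely on $Y_3$. Over the manifold $M=Y_3/\mathfrak S_3$, the eigenspaces of the larger and the smaller eigenvalue split the vector bundle $(Y_3\times W_{\mathbb C})/\mathfrak S_3$ into two complex line bundles $L_+$ and $L_-$. We show that one of them is trivial.

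The space $Y_3$ is the complement in $\mathbb R^9$ of three subspaces of codimension 3. It is therefore simply connected, and $H_1(M;\mathbb Z)=\mathbb Z/2$. The space $H^2(Y_3;\mathbb Q)$ has the basis $\omega_{12},\omega_{13},\omega_{23}$, where $\omega_{rs}$ is the pullback of the generator of $H^2(S^2;\mathbb Q)$ under $(x_r-x_s)/|x_r-x_s|$; see Fadell, Husseini [7]. The transposition $(r\,s)$ sends $\omega_{rs}$ to $-\omega_{rs}$ and interchanges the other two basis elements up to sign. So no nonzero class is invariant, and $H^2(M;\mathbb Q)=0$. By the universal coefficient theorem,
$$H^2(M;\mathbb Z)=\mathbb Z/2.$$

A permutation acts on $W_{\mathbb C}$ with determinant equal to its sign. A nowhere vanishing section of $L_+\otimes L_-$ would thus be a continuous function $Y_3\to\mathbb C\setminus\{0\}$ that changes sign under transpositions. Such a function has a continuous logarithm. A transposition would add to this logarithm a fixed odd multiple of $\pi i$, which is impossible for a map of order two. Hence $L_+\otimes L_-$ is not trivial.

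Complex line bundles on $M$ are classified by their first Chern class. We have shown that $c_1(L_+)+c_1(L_-)\ne0$ in $\mathbb Z/2$. So one of the two classes is zero, and the corresponding bundle has a nowhere vanishing section. This section is an equivariant map
$$Y_3\to W_{\mathbb C}=W_{\mathbb R}\oplus W_{\mathbb R}$$
without zeros, contrary to Theorem 2.5. ∎

The next result is the central step.

**Proposition 2.7.** *Let $n\ge3$ and $n>m$, and assume $(U_n)$. Then*
$$\sigma_nD(T)\ge0$$
*for every set $T$ with $n-2$ points.*

**Proof.** Suppose that $\sigma_nD(T)<0$. Since $n\ge3$ we can choose $y\in T$. Put $Z=T\setminus\{y\}$. Let $b(x)$ be the column with entries $K(z,x)$, $z\in Z$, followed by $\overline{p_1(x)},\dots,\overline{p_m(x)}$, and set
$$\Delta(x,x')=\det\begin{pmatrix}A(Z)&b(x')\\b(x)^*&K(x,x')\end{pmatrix}.$$
This function is continuous, and $\Delta(x,x)=D(Z\cup\{x\})$ for $x\notin Z$. Thus $y$ has an open neighborhood $U$, disjoint from $Z$, such that
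$$\sigma_n\operatorname{Re}\Delta(x,x')<0,\qquad x,x'\in U.\tag{2.3}$$

Let $x_1,x_2,x_3$ be distinct points of $U$, and let $S=Z\cup\{x_1,x_2,x_3\}$. Since $D(Z\cup\{x_1\})\ne0$, the set $S$ is admissible, and so $A(S)$ is invertible. Let $G$ be the $3\times3$ principal block of $A(S)^{-1}$ belonging to $x_1,x_2,x_3$. Its adjugate is
$$\operatorname{adj}G=\frac1{D(S)}\big(\Delta(x_r,x_s)\big)_{r,s=1}^3.\tag{2.4}$$
This is Jacobi's formula for the minors of an inverse. To check it directly, suppose first that $A(Z)$ is invertible. Then $G^{-1}$ is the Schur complement $(\Delta(x_r,x_s))/D(Z)$, and $\det G=D(Z)/D(S)$, which gives (2.4). The general case follows on replacing the block $A(Z)$ by $A(Z)+tI$ and letting $t\to0$.

Let $C(x_1,x_2,x_3)$ be the compression of $G$ to $W_{\mathbb F}$. For any unit vector $e$, the compression of $G$ to $e^\perp$ has determinant $e^*(\operatorname{adj}G)e$, as is seen in an orthonormal basis containing $e$. Taking $e=(1,1,1)/\sqrt3$ and using (2.3) and (2.4), we obtain
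$$\det C(x_1,x_2,x_3)=\frac1{3D(S)}\sum_{r,s=1}^3\Delta(x_r,x_s)<0.$$
So $C$ always has one positive and one negative eigenvalue.

The operator $C$ depends continuously on the three points, and permuting the points conjugates it by the same permutation. As $U$ contains a copy of $\mathbb R^{d_{\mathbb F}}$, this contradicts Proposition 2.6. ∎

**Lemma 2.8.** *If $n\ge3$ and $n>m$, then $(U_n)$ implies $(U_{n-1})$.*

**Proof.** Let $S'=\{x_1,\dots,x_{n-1}\}$ be admissible and suppose that $D(S')=0$. Add any further point $x_n$ to obtain $S$, and write $A(S)^{-1}=(g_{rs})$. Then $g_{nn}=D(S')/D(S)=0$. For $r<n$, Jacobi's formula and Proposition 2.7 give
$$-|g_{rn}|^2=g_{rr}g_{nn}-|g_{rn}|^2=\frac{D(S\setminus\{x_r,x_n\})}{D(S)}\ge0.$$
Thus the first $n$ entries of the $n$th column of $A(S)^{-1}$ vanish. This is impossible if $m=0$. If $m\ge1$, the remaining entries of that column are the coefficients of a member of $P$ that vanishes on $S'$ and equals 1 at $x_n$. This contradicts the admissibility of $S'$. ∎

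**Proof of Theorem 2.1.** Only the necessity needs proof. Take $m=0$. By Lemma 2.8, $(U_k)$ holds for $2\le k\le n$. Replacing $K$ by $-K$ if necessary, we may assume that $\sigma_3=1$. Proposition 2.7 gives $K(x,x)\ge0$ for all $x$, and
$$\sigma_k=\sigma_{k-2},\qquad4\le k\le n.$$

If $\sigma_2=1$, then no $K(x,x)$ vanishes and all principal minors of order at most $n$ are positive. This is (a).

If $\sigma_2=-1$, then $\sigma_k=(-1)^{k-1}$ for $2\le k\le n$. The matrices of order 2 have one eigenvalue of each sign. Each further point changes the sign of the determinant, and so adds one negative eigenvalue. This is (b). ∎

Let $\mathcal M$ be the space of finitely supported functions $c:X\to\mathbb F$, with basis $\delta_x$, $x\in X$. Let $\mathcal M_0$ be the subspace on which $\sum_xc(x)=0$. We write
$$[c',c]=\sum_{x,y}\overline{c'(x)}K(x,y)c(y),\qquad Q(c)=[c,c],\qquad w_c(x)=[\delta_x,c].$$

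**Proof of Theorem 2.2.** We saw in Section 1 that (iii) implies (ii), and (ii) trivially implies (i).

Assume (i). In the preceding proof the choice of sign and the choice between (a) and (b) depend only on $\sigma_2$ and $\sigma_3$. We may therefore assume that (a) holds for all $n$, or that (b) holds for all $n$. In the first case $K$ is strictly positive definite.

In the second case $Q$ is nondegenerate, with exactly one positive square, on the functions supported in any finite set with at least two points. Therefore
$$Q(c)>0,\quad[c',c]=0,\quad c'\ne0\quad\Longrightarrow\quad Q(c')<0.\tag{2.5}$$
Since $Q(\delta_x)\ge0$, it follows that
$$Q(c)>0\quad\Longrightarrow\quad w_c\text{ has no zeros}.\tag{2.6}$$
Fix $c$ with $Q(c)>0$, put $w=w_c$, and define $L$ by (1.3). Then $L(x,x)\ge0$. For nonzero $a\in\mathcal M_0$ let $c'=a/\overline w$. We have $[c',c]=\sum_x\overline{a(x)}=0$, and so by (2.5)
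$$\sum_{x,y}\overline{a(x)}L(x,y)a(y)=Q(c')<0.$$
Hence $K$ is strictly hyperbolic. ∎

**Proof of Theorem 2.3.** Sufficiency follows from (2.2). Conversely, assume $(U_n)$. By Lemma 2.8 and (2.2), $(U_k)$ holds for $m\le k\le n$. For admissible $S$ with $k$ points, $\det(K_S|V_S)$ has the sign $\tau_k=(-1)^m\sigma_k$.

We have $\tau_m=1$, and we may assume that $\tau_{m+1}=1$ by replacing $K$ with $-K$. Since $m\ge1$, Proposition 2.7 applies to every $k$ with $m+2\le k\le n$, and gives $\tau_k=\tau_{k-2}$. Thus every $\tau_k$ equals 1.

An admissible set $S$ with $n$ points contains a chain of admissible sets $S_m\subset\dots\subset S_n=S$ with $|S_k|=k$. After extension by zero, the spaces $V_{S_k}$ form a complete flag in $V_S$. The form $c^*K_Sc$ has a positive determinant on each member of this flag. By Sylvester's criterion it is positive on $V_S\setminus\{0\}$. ∎

We next show that neither $d_{\mathbb R}$ nor $d_{\mathbb C}$ can be lowered. The expansion in Schur polynomials used here is familiar from the study of positivity in fixed dimension; see Belton, Guillot, Khare, Putinar [2].

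**Proposition 2.9.** *Let $\varepsilon_0,\varepsilon_1,\dots$ be arbitrary signs. The kernel*
$$K(z,w)=\sum_{k=0}^\infty\varepsilon_k4^{-k^2}(z\overline w)^k$$
*is unisolvent on the closed unit disc of $\mathbb C$, and hence is a real unisolvent kernel on $[-1,1]$. The eigenvalues of each of its matrices of order $n$ have the signs $\varepsilon_0,\dots,\varepsilon_{n-1}$.*

**Proof.** By the Cauchy–Binet formula,
$$\det\big(K(z_r,z_s)\big)=\prod_{r<s}|z_r-z_s|^2\sum_\lambda|s_\lambda(z_1,\dots,z_n)|^2\prod_{i=1}^n\varepsilon_{k_i}4^{-k_i^2}.$$
Here $\lambda$ runs over the partitions with at most $n$ parts, $k_i=\lambda_i+n-i$, and $s_\lambda$ is the Schur polynomial.

To the box $(i,j)$ of $\lambda$ attach the integer $t=n-i+j\ge1$. Then $\sum_i(k_i^2-(n-i)^2)$ is the sum of $2t-1$ over all boxes. The polynomial $s_\lambda$ has nonnegative coefficients, and the hook-content formula [12, I.3] gives $s_\lambda(1,\dots,1)\le\prod t$. The ratio of the term for $\lambda$ to the term for the empty partition therefore has modulus at most
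$$\prod t^24^{1-2t}\le4^{-|\lambda|}.$$
There are at most $2^{N-1}$ partitions of $N$, and $\sum_{N\ge1}2^{N-1}4^{-N}=1/2$. So the determinant is nonzero and has the sign $\varepsilon_0\cdots\varepsilon_{n-1}$. Applying this to the leading principal minors gives the signs of the eigenvalues. ∎

**Remark 1.** For real kernels, the implication from (ii) to (iii) in Theorem 2.2 can be proved without Theorem 2.5. Under (ii), the diagonal entries of the matrix $G=(g_{rs})$ in Proposition 2.7 are nonzero and of one sign. By (2.3) and (2.4) all entries of $\operatorname{adj}G$ are negative. Its diagonal entries give $g_{rs}^2>g_{rr}g_{ss}>0$ for $r\ne s$, so
$$|g_{12}g_{13}g_{23}|>|g_{11}g_{22}g_{33}|.$$
Since the off-diagonal entries of $G$ never vanish and $Y_2$ is connected, they have a common sign. The other entries of $\operatorname{adj}G$ then give $0<g_{13}g_{23}<g_{12}g_{33}$ and two similar inequalities. The product of these three contradicts the displayed inequality.

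**Remark 2.** For $\mathbb F=\mathbb R$ and $m=0$, Proposition 2.7 does not need the symmetry of $K$. One defines $\Delta$ using the row $(K(x,z))_{z\in Z}$ and applies Proposition 2.6 to the symmetric part of $C$, whose determinant is at most $\det C$. Consequently, let $K$ be any continuous real kernel for which (1.1) is nonsingular for all distinct points and all $n\ge1$. Then for one of $\pm K$ these determinants are all positive or all negative.

## §3. Radial, Zonal and Inner Product Kernels

For the three classical families of kernels, Theorem 2.2 can be made explicit. Let $\Omega_d(t)$ be the mean of $\cos(t\theta_1)$ over $\theta\in S^{d-1}$.

**Theorem 3.1.** *Let $d\ge2$ and let $f:[0,\infty)\to\mathbb R$ be continuous. Then $f(|x-y|)$ is unisolvent on $\mathbb R^d$ if and only if one of $\pm f$ has the form*
$$a+\int_0^\infty\Omega_d(\rho t)\,d\mu(\rho)\tag{3.1}$$
*or the form*
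$$a+bt^2+\int_0^\infty\big(1-\Omega_d(\rho t)\big)\,d\mu(\rho).\tag{3.2}$$
*Here $a,b\ge0$ and $\mu$ is a nonzero nonnegative measure on $(0,\infty)$. It is finite in (3.1), and satisfies $\int\min(1,\rho^2)\,d\mu<\infty$ in (3.2).*

Let $R_k$ be the Gegenbauer polynomial of degree $k$ for the sphere $S^d$, normalized by $R_k(1)=1$.

**Theorem 3.2.** *Let $d\ge2$ and let $g:[-1,1]\to\mathbb R$ be continuous. Then $g(\langle x,y\rangle)$ is unisolvent on $S^d$ if and only if one of $\pm g$ equals $\sum_{k\ge0}a_kR_k$, where*

*(i) $a_k\ge0$ for $k\ge1$, and $\sum a_k$ converges;*

*(ii) $a_k>0$ for infinitely many even and infinitely many odd $k$;*

*(iii) either $a_0\ge0$ or $a_0\le-\sum_{k\ge1}a_k$.*

**Theorem 3.3.** *Let $H$ be an inner product space over $\mathbb F$ with $\dim H\ge2$. Let $f:\mathbb F\to\mathbb F$ be continuous, with $f(\overline z)=\overline{f(z)}$. Then $f(\langle x,y\rangle)$ is unisolvent on $H$ if and only if it or its negative is strictly positive definite. Explicitly:*

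*(i) If $\mathbb F=\mathbb R$, the condition is that one of $\pm f$ be an everywhere convergent series $\sum b_kt^k$ with all $b_k\ge0$, with $b_0>0$, and with $b_k>0$ for infinitely many even and infinitely many odd $k$.*

*(ii) If $\mathbb F=\mathbb C$ and $\dim H\ge3$, the condition is that one of $\pm f$ be an everywhere convergent series $\sum b_{k,\ell}z^k\overline z^{\,\ell}$ with all $b_{k,\ell}\ge0$, with $b_{0,0}>0$, and such that $\{k-\ell:\ b_{k,\ell}>0\}$ has infinitely many members in each residue class of each modulus.*

What remains to be done is to identify the strictly hyperbolic kernels in each family. Such kernels satisfy (b) of Theorem 2.1 for all $n$, and hence also (2.5) and (2.6). For a bijection $\gamma$ of $X$ and $c\in\mathcal M$, write $\gamma c=c\circ\gamma^{-1}$.

**Lemma 3.4.** *Let $K$ be real and strictly hyperbolic, and let $\Gamma$ be a transitive group of bijections of $X$ that preserve $K$.*

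*(i) If $Q(c)>0$, then $[c,\gamma c]\ge Q(c)$ for every $\gamma\in\Gamma$. Hence $Q\ge Q(c)$ on the convex hull of the orbit of $c$.*

*(ii) If $Q\le0$ on $\mathcal M_0$, then $K$ is strictly conditionally negative definite.*

**Proof.** (i) By (2.6) and the connectedness of $X$, the function $w_c$ has one sign. The function $w_{\gamma c}=w_c\circ\gamma^{-1}$ has the same sign. So $w_c-tw_{\gamma c}$ has a zero for some $t>0$. By (2.6) again,
$$0\ge Q(c-t\gamma c)=(1+t^2)Q(c)-2t[c,\gamma c].$$
Since $1+t^2\ge2t$, the first assertion follows. The second follows by bilinearity.

(ii) Let $c\in\mathcal M_0$ and $Q(c)=0$. The Cauchy–Schwarz inequality for $-Q$ on $\mathcal M_0$ gives $[\delta_x-\delta_y,c]=0$ for all $x,y$. Thus $w_c$ is constant, and $w_{c-\gamma c}=0$ for each $\gamma$. By unisolvence, $c=\gamma c$. Since $\Gamma$ is transitive on an infinite set and $c$ has finite support, $c=0$. ∎

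We treat radial kernels for an arbitrary norm.

**Proposition 3.5.** *Let $E$ be a real normed space with $\dim E\ge2$, and let $f:[0,\infty)\to\mathbb R$ be continuous. Then $f(\|x-y\|)$ is unisolvent on $E$ if and only if, after replacing $f$ by $-f$ if necessary, either this kernel is strictly positive definite, or it is strictly conditionally negative definite and $f(0)\ge0$.*

**Proof.** By Theorem 2.2 and Lemma 3.4 (ii), it suffices to assume that the kernel is strictly hyperbolic and to show that $Q\le0$ on $\mathcal M_0$.

The determinants of order 2 give $f(t)^2>f(0)^2$ for $t>0$. So $f$ has one sign on $(0,\infty)$. If that sign were negative, then $f(0)=0$ and the determinants of order 3 would be negative, contrary to (b). Hence $f>0$ on $(0,\infty)$.

We next bound the growth of $f$. Fix a unit vector $u$. Moving $v$ from $u$ to $-u$ on the unit sphere, we find $v$ with $\|u+v\|=\|u-v\|$. Call this common value $\lambda$. Replacing $u,v$ by $(u\pm v)/\lambda$ replaces $\lambda$ by $2/\lambda$, so we may assume that $\lambda\ge\sqrt2$.

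For $t>0$, the matrix of the four points $0,\ tu,\ t(u+v),\ tv$ is the circulant with first row $(f(0),f(t),f(\lambda t),f(t))$. Its eigenvalue for $(1,1,1,1)$ is positive. Its eigenvalue $f(0)-2f(t)+f(\lambda t)$ for $(1,-1,1,-1)$ is therefore negative. Thus $f(\lambda t)<2f(t)$, and iteration gives
$$f(t)=O(t^2),\qquad t\to\infty.\tag{3.3}$$

Now suppose that $c=\sum_{r=1}^nc_r\delta_{x_r}$ lies in $\mathcal M_0$ and that $Q(c)>0$. Put
$$\eta_x=\delta_x+\delta_{-x}-2\delta_0,\qquad\varphi_{N,x}=\frac1{N^2}\sum_{j,k=0}^{N-1}\delta_{(j-k)x}.$$
Then $\eta_x*\varphi_{N,x}=N^{-2}\eta_{Nx}$, where $*$ is convolution. The average of $c$ and its reflection in the origin is $\frac12\sum c_r\eta_{x_r}$. Hence
$$c^{(N)}=\Big(\frac12\sum_{r=1}^nc_r\eta_{x_r}\Big)*\varphi_{N,x_1}*\dots*\varphi_{N,x_n}$$
is a convex combination of images of $c$ under isometries of $E$. By Lemma 3.4 (i), $Q(c^{(N)})\ge Q(c)$.

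On the other hand, $\sum_x|c^{(N)}(x)|=O(N^{-2})$, and the support of $c^{(N)}$ has diameter $O(N)$. By (3.3), $Q(c^{(N)})=O(N^{-2})$. This is a contradiction. ∎

**Proof of Theorem 3.1.** We use two classical representations of continuous radial kernels on $\mathbb R^d$, in both of which $\mu=0$ is allowed. By Schoenberg [21], $Q\ge0$ on $\mathcal M$ if and only if $f$ has the form (3.1). By von Neumann, Schoenberg [17], $Q\le0$ on $\mathcal M_0$ if and only if $f$ has the form (3.2), with $a=f(0)$ of either sign. If $\mu=0$, all the matrices have rank at most $d+2$. Necessity now follows from Proposition 3.5.

Sufficiency is known, see Sun [24], and the argument is short. For nonzero $c=\sum c_r\delta_{x_r}$ and $\rho>0$, let
$$I(\rho)=\sum_{r,s}c_rc_s\Omega_d(\rho|x_r-x_s|).$$
This is the mean of $|\sum c_re^{i\rho\langle x_r,\theta\rangle}|^2$ over $\theta\in S^{d-1}$. Choose orthonormal $u,v$ such that the numbers $\langle x_r,v\rangle$ are distinct. The entire function
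$$\zeta\mapsto\sum_rc_r\exp\big(i\rho(\langle x_r,u\rangle\cos\zeta+\langle x_r,v\rangle\sin\zeta)\big)$$
is not identically zero, because one term dominates as $\zeta\to-i\infty$. Hence $I(\rho)>0$.

For (3.1) we obtain $Q(c)\ge\int I\,d\mu>0$. For (3.2) and $c\in\mathcal M_0$ we obtain
$$Q(c)=-2b\Big|\sum_rc_rx_r\Big|^2-\int I\,d\mu<0.$$
In both cases the kernel is unisolvent. ∎

**Proof of Theorem 3.2.** By Schoenberg [23] and Chen, Menegatto, Sun [4], the kernel $g(\langle x,y\rangle)$ is strictly positive definite if and only if $g=\sum a_kR_k$ with (i), (ii) and $a_0\ge0$. In view of Theorem 2.2, it remains to show that $-g(\langle x,y\rangle)$ is strictly hyperbolic if and only if $g$ has such an expansion with (i), (ii) and $g(1)\le0$.

If these three conditions hold, then $g-a_0$ gives a strictly positive definite kernel. So $-g$ gives a strictly conditionally negative definite kernel with nonnegative diagonal.

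Conversely, let $-g(\langle x,y\rangle)$ be strictly hyperbolic, with quadratic form $Q$. Let $a_0$ be the mean of $g(\langle x,\cdot\rangle)$ with respect to the normalized surface measure $\nu$. The mean of $[c,\gamma c]$ over the rotation group is $-a_0(\sum_x c(x))^2$, which is zero for $c\in\mathcal M_0$. By Lemma 3.4 (i) we have $Q\le0$ on $\mathcal M_0$. By Lemma 3.4 (ii) the inequality is strict for $c\ne0$.

For arbitrary $c=\sum c_r\delta_{x_r}$, apply the inequality $Q\le0$ to $c-(\sum c_r)\nu$, approximating $\nu$ by finitely supported probability measures. This gives
$$\sum_{r,s}c_rc_s\big(g(\langle x_r,x_s\rangle)-a_0\big)\ge0.$$
Together with the strict inequality on $\mathcal M_0$, this shows that $g-a_0+1$ gives a strictly positive definite kernel. Hence (i) and (ii) hold. Finally $g(1)\le0$, since a strictly hyperbolic kernel has a nonnegative diagonal. ∎

**Proof of Theorem 3.3.** We show that $f(\langle x,y\rangle)$ is never strictly hyperbolic. Suppose that it is. Then $f\ge0$ on $[0,\infty)$. The determinant for the points $0$ and $x$, where $\|x\|^2=t>0$, gives $f(0)f(t)<f(0)^2$. Thus $f(0)>0$, and $h=f(0)-f$ satisfies
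$$0<h(t)\le f(0),\qquad t>0.$$

Now $Q(\delta_0)>0$ and $[\delta_x-\delta_0,\delta_0]=0$ for all $x$. By (2.5), $-Q$ is nonnegative on $\mathcal M_0$. Moreover
$$-[\delta_x-\delta_0,\delta_y-\delta_0]=h(\langle x,y\rangle).$$
Take $x=se$ and $y=e/s$, where $e$ is a unit vector and $s>0$. The Cauchy–Schwarz inequality gives
$$h(1)^2\le h(s^2)h(s^{-2})\le h(s^2)f(0).$$
The right side tends to zero as $s\to0$, which contradicts $h(1)>0$.

The first assertion now follows from Theorem 2.2. The series in (i) are exactly the strictly positive definite functions on a real $H$, by Lu, Sun [11] and Pinkus [18]. Those in (ii) are exactly the strictly positive definite functions on a complex $H$ of dimension at least 3, by Pinkus [19, Theorems 2.1 and 3.1]. ∎

We close with two further consequences of Proposition 3.5. The first is the converse of Micchelli's theorem.

**Corollary 3.6.** *Let $F:[0,\infty)\to\mathbb R$ be continuous. Then $F(|x-y|^2)$ is unisolvent on $\mathbb R^d$ for every $d$ if and only if, after replacing $F$ by $-F$ if necessary, one of the following holds.*

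*(i) $F$ is completely monotone on $(0,\infty)$ and not constant.*

*(ii) $F(0)\ge0$, and $F'$ is completely monotone on $(0,\infty)$ and not constant.*

**Proof.** Sufficiency is due to Schoenberg [21] and Micchelli [14]. For necessity, note that the kernel is unisolvent on $\ell_2$, and apply Proposition 3.5. By Schoenberg [21], $F$ is completely monotone if $Q\ge0$ on $\mathcal M$, and $F'$ is completely monotone if $Q\le0$ on $\mathcal M_0$. An affine $F$ is excluded, because its matrices on $\mathbb R^d$ have rank at most $d+2$. ∎

Baxter [1] showed that for each $p>2$ there is a singular matrix $(\|x_r-x_s\|_p)$ in some dimension. In fact dimension 3 suffices, and no continuous function of the distance avoids the difficulty.

**Corollary 3.7.** *Let $2<p\le\infty$ and let $f:[0,\infty)\to\mathbb R$ be continuous. For every sufficiently large $n$ there are distinct $x_1,\dots,x_n\in\mathbb R^3$ such that $\big(f(\|x_r-x_s\|_p)\big)_{r,s=1}^n$ is singular.*

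**Proof.** Otherwise the kernel is unisolvent, by Theorem 2.2. By Proposition 3.5 we may assume that $Q\ge0$ on $\mathcal M$, or that $Q\le0$ on $\mathcal M_0$. In the second case $\exp(-f(\|x-y\|_p))$ is positive definite, by Schoenberg [22].

Every continuous positive definite function of the $\ell_p$ norm on $\mathbb R^3$ is constant. This is due to Misiewicz [15] for $p=\infty$, and to Lisitsky and Zastavnyi [25] for $2<p<\infty$; see the account in Koldobsky [10]. So in both cases $f$ is constant, which contradicts unisolvence. ∎

**Remark 3.** Theorem 2.3 gives the corresponding converse when the polynomials of degree less than $k$, $k\ge1$, are added. On $\mathbb R^d$, $d\ge2$, interpolation is then uniquely solvable on all admissible sets if and only if one of $\pm K$ is strictly conditionally positive definite of order $k$. By Micchelli [14] and Guo, Hu, Sun [9], the kernel $F(|x-y|^2)$ has this property in every dimension exactly when one of $\pm F^{(k)}$ is completely monotone on $(0,\infty)$ and not constant.

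**Remark 4.** Theorem 3.1 fails for $d=1$. The function $f(t)=e^{t^2}$ grows too fast to have the form (3.1) or (3.2). Yet its matrices on $\mathbb R$ are diagonally equivalent to $(e^{-2x_rx_s})$, and these are nonsingular because real exponentials form a Chebyshev system.

**Remark 5.** The factor $w$ in (1.3) is not needed for radial or zonal kernels, but it is needed for general translation invariant kernels. Let $a\in\mathbb R^d$ be nonzero. The kernel
$$\cosh\langle a,x-y\rangle-e^{-|x-y|^2}$$
is strictly hyperbolic, with $w(x)=e^{\langle a,x\rangle}$. It is not conditionally negative definite, since it grows faster than quadratically.
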